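\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{ThmTrees*}{Theorem \ref{Thm_trees}}
\newtheorem*{ThmVal*}{Theorem \ref{Thm_val}}
\newtheorem*{ThmTriple*}{Theorem \ref{Thm_triple}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MS}{\mathbb{A}}
\newcommand{\sW}{\overline{W}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\lk}{lk}

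\title{Generalized affine buildings and their trees at infinity:\\ Existence and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

An affine building leaves two kinds of data at infinity. One is a spherical building $\Delta$. The other is a family of trees: for every panel $p$ of $\Delta$ there is a tree $T_p$ whose ends are the chambers containing $p$. This tree is encoded by its \emph{projective valuation} $\omega_p$, an additive cross ratio on the ends. The family $(\omega_p)$ is the \emph{tree structure} of the building.

Tits \cite{Tit86} proved that an $\R$-building can be recovered from $\Delta$ and its tree structure; see also \cite{Lee00,Wei09}. Hitzelberger carried this over to Bennett's generalized affine buildings \cite{Ben94}, whose distances lie in an ordered abelian group $\Lambda$. Let $X$ and $X'$ be such buildings over $\Lambda$ and $\Gamma$, and let $\eps:\Lambda\to\Gamma$ be an epimorphism. By \cite[Theorem 6.17]{Hit09}, an isomorphism $\tau:\partial X\to\partial X'$ extends to a map $X\to X'$ if it is \emph{ecological}, that is, if
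\[
\omega'_{\tau p}\circ\tau=\eps\circ\omega_p\qquad\text{for all panels }p .
\]
The theorem is presented there as a step towards a classification. It leaves two questions. Which tree structures occur? And how much of the tree structure does $\tau$ really have to preserve? We answer both when the building at infinity is thick, the second one in the irreducible case. The type and the group $\Lambda$ are arbitrary, and we use neither a group action nor the Moufang condition.

\subsubsection*{Tree structures}

Let $p_j(c)$ denote the $j$-panel of a chamber $c$. Let $c,d$ be two chambers of an $i$-panel $p$, let $e$ be opposite both, and let $j\neq i$. Projecting through the panel of $e$ opposite $p_j(c)$ gives a projectivity $\pi_e:p_j(c)\to p_j(d)$ which takes $c$ to $d$. An isometry $\pi$ of a tree which fixes an end $c$ moves all horospheres about $c$ towards $c$ by a constant amount $\chi_c(\pi)$. Consider the following conditions on a family $(\omega_p)$ of projective valuations.
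\begin{itemize}
\item[(T1)] Perspectivities between opposite panels preserve the projective valuations.
\item[(T2)] For all $c,d,j$ as above and all $e,e'$ opposite both $c$ and $d$,
\[
\chi_c(\pi_{e'}^{-1}\pi_e)=-\lb\alpha_i,\alpha_j^\vee\rb\;\omega_p(c,d;\proj_pe,\proj_pe').
\]
\end{itemize}

\begin{ThmTrees*}
Let $\Delta$ be a thick spherical building of rank at least two. A family $(\omega_p)$ is the tree structure of a generalized affine building with $\Delta$ at infinity if and only if \textup{(T1)} and \textup{(T2)} hold in every residue of rank two. The affine building is unique.
\end{ThmTrees*}

In simply laced type (T1) alone suffices, by Corollary~\ref{Cor_plane}. For Moufang buildings the existence problem is classically treated by valuations of root data; see \cite{BT72,Tit86,Wei09}, and \cite{HIL20} for general $\Lambda$. Condition (T2) is a group-free counterpart of the axiom which describes the action of the reflections $m(u)$ on such a valuation.

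\subsubsection*{Valuations}

The proof passes through a description of affine buildings by numbers attached to pairs of adjacent chambers. We call such a system of numbers a \emph{potential} if it satisfies the four point condition on each panel and closes up around each apartment (Definition~\ref{Def_potential}). Here thickness plays no role.

\begin{ThmVal*}
For every spherical building $\Delta$, the generalized affine buildings with $\Delta$ at infinity correspond bijectively, up to isomorphism, to the equivalence classes of potentials on $\Delta$.
\end{ThmVal*}

In rank two, the normalized potentials are the valuations of generalized polygons introduced by Van Maldeghem \cite{VM89}. Struyve and Van Maldeghem showed that two-dimensional $\R$-buildings give rise to such valuations \cite{SVM09a}. They constructed the building from the valuation for projective planes and quadrangles, and for hexagons with discrete valuation \cite{SVM09b}. The idea of taking valuations as points is theirs. We obtain all points at once from a maximum formula, Proposition~\ref{Prop_key}, which resembles the tight span of a valuated matroid of Dress and Terhalle \cite{DT93}.

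\subsubsection*{Extending embeddings}

Theorem~\ref{Thm_extend} extends \cite[Theorem 6.17]{Hit09} to embeddings $\tau$ and arbitrary order preserving maps $\eps$. For bijective $\tau$ this is close to the base change functor of Schwer and Struyve \cite{SS12}; a general notion of morphism is studied in \cite{AFJ26}. The main point is that nearly all of the hypothesis can then be removed. A valuation of a field is determined by its valuation ring, and the same holds here. We make a mild normalization of the scalars, stated in Notation~\ref{Not_triple}.

\begin{ThmTriple*}
Let $\partial X$ be thick, irreducible and of rank at least two, and let the values of the tree structure span $\Lambda$. Fix three chambers $c_\infty,c_0,c_1$ of a single panel $p$. An embedding $\tau:\partial X\to\partial X'$ extends to a morphism $X\to X'$, for some $\eps:\Lambda\to\Gamma$, if and only if for all $d\in p\setminus\{c_\infty,c_0\}$
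\[
\omega_p(c_\infty,c_0;c_1,d)\geq0\ \Longrightarrow\ \omega'_{\tau p}(\tau c_\infty,\tau c_0;\tau c_1,\tau d)\geq0 .
\]
Both $\eps$ and the extension are unique.
\end{ThmTriple*}

The closest earlier results concern isomorphisms at infinity of $\R$-buildings. Kramer and Weiss \cite{KW14} and Struyve \cite{Str13} derive the hypothesis of Tits' theorem, after rescaling, from coarse information, and Beyrer \cite{Bey17} treats maps which preserve cross ratios. As in \cite{KW14,Str13}, we use the action of projectivities on the trees.

Section~\ref{Sec_prelim} collects the known facts we need. Potentials are studied in Section~\ref{Sec_val} and turned into buildings in Section~\ref{Sec_space}. Section~\ref{Sec_trees} deals with tree structures and Section~\ref{Sec_extend} with embeddings.

\section{Generalized affine buildings}\label{Sec_prelim}

\subsection{The model space and the axioms}

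\begin{notation}
Let $R$ be a reduced root system, not necessarily crystallographic, with basis $(\alpha_i)_{i\in I}$, Weyl group $\sW$, simple reflections $s_i$ and longest element $w_0$. Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. Put $a_{ij}=\lb\alpha_i,\alpha_j^\vee\rb$ and let $m_{ij}$ be the order of $s_is_j$. Let $F\subset\R$ be a field containing the $a_{ij}$, and let $\Lambda\neq0$ be a totally ordered $F$-vector space.

Let $V$ be the $F$-span of $R$ and $V^\vee$ its dual, with basis $(\varpi_i)$ dual to $(\alpha_i)$. The model space is $\MS=V\otimes_F\Lambda$, with fundamental Weyl chamber $\Cf=\{y:\lb y,\alpha_i^\vee\rb\geq0\text{ for all }i\}$. Its metric is
\begin{equation}\label{Equ_metric}
d(x,y)=\sum_{\alpha>0}|\lb y-x,\alpha^\vee\rb|=2\sum_{i\in I}\lb(y-x)^+,\varpi_i\rb ,
\end{equation}
where $z^+$ is the element of $\sW z$ in $\Cf$. The affine Weyl group is $\sW\ltimes\MS$.
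\end{notation}

\begin{definition}
A \emph{generalized affine building} is a set $X$ with an atlas of injective charts $\MS\to X$, whose images are called apartments, subject to the following axioms.
\begin{itemize}
\item[(A1)] The atlas is closed under precomposition with the affine Weyl group.
\item[(A2)] If the images of charts $f,g$ meet, then $f^{-1}(g(\MS))$ is a finite intersection of half-apartments, on which $g^{-1}f$ agrees with an element of the affine Weyl group.
\item[(A3)] Any two points lie in an apartment.
\item[(A4)] Any two Weyl chambers have sub-Weyl chambers in a common apartment.
\item[(A5)] For every point $x$ of an apartment $A$ there is a distance non-increasing retraction $X\to A$ under which $x$ is the only preimage of $x$.
\item[(A6)] Three apartments which intersect pairwise in half-apartments have a common point.
\end{itemize}
\end{definition}

If a building is given with a smaller translation group, we close its atlas under all translations. This changes neither its apartments nor its trees.

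\begin{thm}[{\cite[Theorem 3.3]{BSS14}}]\label{Thm_BSS}
If \textup{(A1)--(A4)} and \textup{(A6)} hold, and the distance on $X$ induced by \eqref{Equ_metric} satisfies the triangle inequality, then \textup{(A5)} holds.
\end{thm}

We use three facts about a generalized affine building $X$; see \cite{Ben94,BSS14} and \cite[Sections 5.2 and 8.2]{Hit09}.
\begin{itemize}
\item[(F1)] Call two Weyl chambers parallel if they share a sub-Weyl chamber. The parallel classes are the chambers of a spherical building $\partial X$ of type $R$, and $A\mapsto\partial A$ is a bijection between the apartments of $X$ and those of $\partial X$.
\item[(F2)] For a chamber $c$ of $\partial X$, the apartments $A$ with $c\in\partial A$ cover $X$. There is a map $\beta_c:X\to\MS$, unique up to translation, which on each such $A$ is the inverse of a chart taking $\Cf$ to a Weyl chamber of class $c$. It is the retraction centered at $c$, read in a chart.
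\item[(F3)] (Sundial.) Let $d\notin\partial A$ be a chamber with a panel $p$ in $\partial A$. Then there are half-apartments $H_1,H_2,H_3$ with a common wall $M$, which has $p$ at infinity, such that $A=H_1\cup H_2$, both $H_1\cup H_3$ and $H_2\cup H_3$ are apartments, and $d\in\partial H_3$.
\end{itemize}

\subsection{Spherical buildings}

Let $\Delta$ be a spherical building of type $R$, not necessarily thick. We identify a panel with the set of its chambers. Adjacent chambers are understood to be distinct, and $i$-adjacent chambers differ in their vertex of type $i$. We identify apartments with the Coxeter complex, whose vertices are the vectors $w\varpi_i\in V^\vee$. The identification is unique up to $\sW$, so linear relations between vertices of an apartment make sense. The vertex opposite $v$ is $-v$. Opposite chambers $c,e$ span an apartment $\Sigma(c,e)$.

The following facts are standard \cite{Tit74,AB08}. Apartments are convex and closed under projections. Two panels $p,q$ in the same wall of an apartment are called \emph{parallel}. The projection $c\mapsto c^\#$ is then a bijection $p\to q$, and for $c,d\in p$ the chambers $c,d,c^\#,d^\#$ lie in an apartment. If $p$ and $q$ are opposite, this bijection is a \emph{perspectivity}, and $c^\#$ is the only chamber of $q$ not opposite $c$. Products of perspectivities are \emph{projectivities}. If $v,v^*$ are opposite vertices, then every apartment of the link $\lk(v)$ lies in an apartment of $\Delta$ together with $v$ and $v^*$. A root and a chamber with a panel in its wall lie in an apartment. If $\Delta$ is thick, any two chambers have a common opposite.

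\begin{lemma}\label{Lem_proj}
Let $c,d$ be $i$-adjacent and both opposite $e$, and let $j\neq i$. Then $c$ and $d$ have the same projection to $p_{j^*}(e)$. In particular $\pi_e(c)=d$.
\end{lemma}
\begin{proof}
The projection of $c$ has Weyl distance $s_jw_0$ from $c$. Its distance from $d$ is $s_jw_0$ or $s_is_jw_0$, so it is not opposite $d$.
\end{proof}

\subsection{Trees}

Let $T$ be a $\Lambda$-tree with a system of apartments and set of ends $E$. Let $\kappa(c,d,g)$ be the branch point of three ends. The \emph{projective valuation} $\omega(c,d;g,g')$ of $T$ is the distance from $\kappa(c,d,g)$ to $\kappa(c,d,g')$, counted positively towards $d$. It is $0$ if $g=g'$. By a theorem of Bennett, the maps which arise in this way are exactly those satisfying Tits' axioms
\begin{gather*}
\omega(c,d;g,g')=\omega(g,g';c,d)=-\omega(c,d;g',g),\\
\omega(c,d;g,g')=k>0\ \Longrightarrow\ \omega(c,g';g,d)=k\ \text{ and }\ \omega(c,g;d,g')=0,\\
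\omega(c,d;g,g')+\omega(d,d';g,g')=\omega(c,d';g,g').
\end{gather*}
If $|E|\geq3$, bijections of ends which preserve $\omega$ come from unique isometries of trees. See \cite[Section 5.3 and Appendix A]{Hit09}.

A \emph{horofunction} at the end $c$ is a map $t_c:T\to\Lambda$ which is an isometry, increasing towards $c$, on each line with end $c$. Its level sets are the horospheres about $c$. For an isometry $\pi$ fixing $c$, the \emph{shift} is the constant $\chi_c(\pi)=t_c\circ\pi-t_c$. If $\pi$ also fixes the end $d$, then
\begin{equation}\label{Equ_shift}
\chi_c(\pi)=\omega(d,c;g,\pi g)\qquad\text{for every end }g\neq c,d .
\end{equation}

The \emph{cross ratio} of a symmetric function $u$ on pairs of distinct elements of $E$ is
\[
[u](c,d;g,g')=u(c,g)+u(d,g')-u(c,g')-u(d,g).
\]
If $|E|\geq3$ and $[u]=0$, then $2u(c,d)=f(c)+f(d)$ for a unique function $f$, namely $f(c)=u(c,d)+u(c,g)-u(d,g)$. The \emph{four point condition} on $u$ says that the minimum of the three sums
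\[
u(c,d)+u(g,g'),\qquad u(c,g)+u(d,g'),\qquad u(c,g')+u(d,g)
\]
is always attained at least twice.

\begin{lemma}\label{Lem_horo}
Let $|E|\geq3$. The families of horofunctions $(t_c)_{c\in E}$ correspond bijectively to the symmetric functions $u$ with $[u]=\omega$, by the rule that $t_c+t_d=2u(c,d)$ on the line from $c$ to $d$. These functions satisfy the four point condition.
\end{lemma}
\begin{proof}
Fix $z\in T$ and let $u_z(c,d)$ be the distance from $z$ to that line. Then $[u_z]=\omega$, and $u_z$ satisfies the four point condition. On the line we have $t_c+t_d=2u_z(c,d)+t_c(z)+t_d(z)$, and the values $t_c(z)$ can be prescribed freely.
\end{proof}

A \emph{tree structure} on $\Delta$ is a family of projective valuations $\omega_p$, one on each panel. We write $T_p$ for the corresponding trees. The tree structure of a generalized affine building $X$ is that of its panel trees, and is given as follows. Let $c,d,g,g'$ be distinct chambers of an $i$-panel $p$ of $\partial X$. Choose $A$ with $c,d\in\partial A$, and let $M,M'$ be the walls provided by (F3) for $g,g'$. Then
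\begin{equation}\label{Equ_omega}
\omega_p(c,d;g,g')=\lb\beta_d(z')-\beta_d(z),\alpha_i^\vee\rb\qquad(z\in M,\ z'\in M').
\end{equation}
Thus distances between parallel walls are measured by co-roots. Other conventions differ by a factor depending on the root length.

\section{Valuations of spherical buildings}\label{Sec_val}

\subsection{Potentials}

Let $b$ be a $\Lambda$-valued function on the vertices of $\Delta$. For a chamber $c$ with vertices $v_j(c)$ put $b(c)=\sum_jb(v_j(c))\alpha_j\in\MS$. In this way functions on vertices correspond to those maps from chambers to $\MS$ for which $b(c)-b(d)\in\Lambda\alpha_i$ whenever $c,d$ are $i$-adjacent. For such $c,d$ define $\delta b(c,d)\in\Lambda$ by
\begin{equation}\label{Equ_delta}
b(d)=s_ib(c)+\delta b(c,d)\,\alpha_i,\qquad\text{that is,}\qquad 2\,\delta b(c,d)=\lb b(c)+b(d),\alpha_i^\vee\rb .
\end{equation}

\begin{definition}\label{Def_potential}
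A \emph{potential} on $\Delta$ is a symmetric $\Lambda$-valued function $u$ on pairs of adjacent chambers with the following properties.
\begin{itemize}
\item[(V1)] The four point condition holds on every panel.
\item[(V2)] On every apartment $\Sigma$ we have $u=\delta h$ for some function $h$ on the vertices of $\Sigma$, called a \emph{primitive}.
\end{itemize}
A potential is a \emph{valuation} if moreover
\begin{itemize}
\item[(V3)] $u\geq0$, and for every panel $p$ and $c\in p$ there is $d\in p\setminus\{c\}$ with $u(c,d)=0$.
\end{itemize}
For any function $b$ on the vertices, $u+\delta b$ is a potential with the same cross ratios as $u$. We call it \emph{equivalent} to $u$.
\end{definition}

\begin{lemma}\label{Lem_ultra}
In the presence of \textup{(V3)}, condition \textup{(V1)} is equivalent to the ultrametric inequality $u(c,d)\geq\min\{u(c,g),u(d,g)\}$ on every panel.
\end{lemma}
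\begin{proof}
If this inequality fails, choose $g'$ with $u(g,g')=0$. Then $g'\neq c,d$, and $u(c,d)+u(g,g')$ is smaller than both other sums. Conversely, assume the inequality. We show that $u(c,d)+u(g,g')$ is at least one of the other two sums. By symmetry, let $u(c,g)$ be the largest of their four terms. Then $u(c,d)\geq u(d,g)$ and $u(g,g')\geq u(c,g')$.
\end{proof}

For $i$-adjacent $c,d$ consider the affine involution
\[
\phi_{c,d}(y)=s_iy+u(c,d)\alpha_i
\]
of $\MS$. By \eqref{Equ_delta}, $h$ is a primitive if and only if $h(d)=\phi_{c,d}(h(c))$ for all adjacent $c,d\in\Sigma$. This has the following consequences.

First, by the Coxeter presentation of $\sW$, condition (V2) says that the product of the maps $\phi_{c,d}$ around any apartment of a rank two residue is the identity. Under (V2), the product along a gallery from $c$ to $e$ inside an apartment depends only on $c$ and $e$. We denote it by $\phi_{c,e}$.

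Second, a primitive can be prescribed freely on one chamber and is then determined. Two primitives on $\Sigma$ differ by a linear function $v\mapsto\lb y,v\rb$ with $y\in\MS$. By convexity, primitives on $\Sigma$ and $\Sigma'$ which agree on a common chamber agree on $\Sigma\cap\Sigma'$.

\begin{remark}
If all roots have the same length and $c_0,\dots,c_{2m}=c_0$ is an apartment of a generalized $m$-gon, then (V2) says that $\sum_k\sin((k-l)\pi/m)\,u(c_{k-1},c_k)=0$ for all $l$. This is the polygon axiom of \cite{VM89,SVM09a}, with the sines as weights.
\end{remark}

\subsection{Opposite vertices}

Let $u$ be a potential. For opposite vertices $v,v'$ put
\[
G_u(v,v')=h(v)+h(v'),
\]
where $h$ is a primitive on an apartment containing both. The choice of $h$ is irrelevant, since linear functions are odd. Two apartments which share a chamber give the same value. Any two apartments containing $v$ and $v'$ each share a chamber with a third one, obtained by extending a suitable apartment of $\lk(v)$. So $G_u$ is well defined. Clearly
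\begin{equation}\label{Equ_gauge}
G_{u+\delta b}(v,v')=G_u(v,v')+b(v)+b(v').
\end{equation}

\begin{lemma}\label{Lem_tight}
Let $u\geq0$ be a potential. Then $G_u\geq0$. For opposite chambers $c,e$ the following are equivalent:
\begin{enumerate}
\item $u$ vanishes on $\Sigma(c,e)$;
\item $u$ vanishes along some minimal gallery from $c$ to $e$;
\item $G_u(v,v')=0$ for all pairs of opposite vertices $v\in c$, $v'\in e$.
\end{enumerate}
If $u$ is a valuation, then every chamber lies in an apartment on which $u$ vanishes.
\end{lemma}
\begin{proof}
Identify $\Sigma(c,e)$ with the Coxeter complex so that $c$ is fundamental. Let $c_k=w_kc$, $0\leq k\leq N$, be a minimal gallery from $c$ to $e$ which crosses the positive roots $\gamma_1,\dots,\gamma_N$. For a primitive $h$ we have $w_{k-1}h(c_{k-1})-w_kh(c_k)=u(c_{k-1},c_k)\gamma_k$. Summing and pairing with $\varpi_j$ gives
\[
G_u(\varpi_j,-\varpi_j)=\sum_ku(c_{k-1},c_k)\lb\gamma_k,\varpi_j\rb .
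\]
All coefficients are non-negative, and for each $k$ one of them is positive. Any two adjacent chambers of $\Sigma(c,e)$ occur in such a gallery. This proves the first two assertions. For the last one, use (V3) to choose a gallery from the given chamber whose type is a reduced word for $w_0$ and along which $u$ vanishes.
\end{proof}

Let the rank be at least two and let $v$ be a vertex of type $k$. The link $\lk(v)$ is a building for the root system with basis $(\alpha_j)_{j\neq k}$. Inside an apartment, reduction modulo $Fv$ identifies the link of $v$, and also the link of $-v$, with the Coxeter complex of this root system. The restriction of $u$ to $\lk(v)$ is a potential, because primitives vanishing at $v$ restrict to primitives. We write $G^v_u$ for its function $G$. If $a,a'$ are opposite in $\lk(v)$, then $a+a'=\mu v$ with $\mu\in F$ in an apartment containing $v,a,a'$, and
\begin{equation}\label{Equ_link}
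G^v_u(a,a')=h(a)+h(a')-\mu h(v)
\end{equation}
for every primitive $h$ on this apartment. Indeed, the right side is unchanged by adding linear functions, so we may assume $h(v)=0$.

\begin{lemma}\label{Lem_path}
Let $a,\xi$ be opposite vertices and let $v$ be a neighbor of $a$. There are an edge path $a=v_0,\ v=v_1,\dots,v_m=\xi$, with $v_{k-1},v_{k+1}$ opposite in $\lk(v_k)$, and positive $\lambda_k\in F$ with $\lambda_1=1$, such that
\[
G_u(a,\xi)=\sum_{k=1}^{m-1}\lambda_k\,G^{v_k}_u(v_{k-1},v_{k+1}).
\]
\end{lemma}
\begin{proof}
Work in an apartment containing the edge $\{a,v\}$ and $\xi=-a$. Let $v_{k+1}$ be opposite $v_{k-1}$ in the link of $v_k$, so that $v_{k-1}+v_{k+1}=\mu_kv_k$. All $v_k$ lie in the plane spanned by $a$ and $v$, and $\det(v_k,v_{k+1})$ is constant. So the path turns around the origin in a fixed direction. There are only finitely many vertices, hence the path reaches the ray through $-a$. It does so at a vertex, as $-a$ is interior to no edge.

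Let $m$ be minimal with $v_m=-a$ and put $\lambda_k=\det(a,v_k)/\det(a,v)$. Then $\lambda_0=\lambda_m=0$, $\lambda_1=\lambda_{m-1}=1$, and for $0<k<m$ we have $\lambda_k>0$ and $\lambda_{k-1}+\lambda_{k+1}=\mu_k\lambda_k$. By \eqref{Equ_link} the sum telescopes to $h(v_0)+h(v_m)$.
\end{proof}

\subsection{The maximum formula}

\begin{prop}\label{Prop_key}
Let $u$ be a potential which vanishes on an apartment $\Sigma$. Then
\[
b(a)=\max\{-G_u(a,\xi):\xi\in\Sigma\text{ is opposite }a\}
\]
is the only function vanishing on $\Sigma$ for which $u+\delta b$ is a valuation. Moreover, every chamber $d$ is opposite a chamber $c\in\Sigma$ such that $u+\delta b$ vanishes on $\Sigma(c,d)$.
\end{prop}
\begin{proof}
The function $b$ vanishes on $\Sigma$. Replacing $u$ by $u+\delta b$ and using \eqref{Equ_gauge}, we may assume that
\begin{equation}\label{Equ_adapted}
\min\{G_u(a,\xi):\xi\in\Sigma\text{ is opposite }a\}=0\qquad\text{for every vertex }a.
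\end{equation}
We show by induction on the rank that $u$ is then a valuation with the stated property.

In rank one, $G_u=u$ and $\Sigma=\{\xi,\xi'\}$. For $a,a'\notin\Sigma$ the four point condition gives
\[
u(a,a')=u(a,a')+u(\xi,\xi')\geq\min\{u(a,\xi)+u(a',\xi'),\,u(a,\xi')+u(a',\xi)\}\geq0 .
\]
The rest is immediate from \eqref{Equ_adapted}. Now let the rank be at least two.

\emph{Step 1: a valuation on each link.} Let $v$ be a vertex. Choose $v^*\in\Sigma$ opposite $v$ with $G_u(v,v^*)=0$. Let $\Sigma_v$ be an apartment containing $v$ and the star of $v^*$ in $\Sigma$, and put $\sigma=\Sigma_v\cap\lk(v)$. Let $h$ be the primitive on $\Sigma_v$ which vanishes on that star. Then $h(v)=G_u(v,v^*)=0$, so $h$ restricts to a primitive on $\sigma$. By induction there is a function $f_v$ on the vertices of $\lk(v)$, equal to $-h$ on $\sigma$, such that $u_v=u+\delta f_v$ is a valuation of $\lk(v)$ satisfying \eqref{Equ_adapted} with respect to $\sigma$.

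For a vertex $a'\in\sigma$ let $a'^\#$ be the neighbor of $v^*$ in $\Sigma_v$ congruent to $a'$ modulo $Fv$. It lies in $\Sigma$. We claim that if $a$ is opposite $a'$ in $\lk(v)$, then $a$ is opposite $a'^\#$ in $\Delta$, and
\begin{equation}\label{Equ_compare}
G_u(a,a'^\#)=G^v_{u_v}(a,a')-f_v(a).
\end{equation}
Let $c$ be a chamber of $\Sigma_v$ containing $v$ and $a'$. Choose an apartment $\Sigma'$ containing $c$, $v^*$ and the edge $\{v,a\}$. It contains the projection of $c$ to $v^*$, of which $a'^\#$ is a vertex. In $\Sigma'$, both $-a$ and $a'^\#$ are neighbors of $v^*$ congruent to $a'$ modulo $Fv$. So they are equal. Let $h'$ be the primitive on $\Sigma'$ agreeing with $h$ on $c$. It vanishes at $v$ and at $a'^\#$. Hence $G_u(a,a'^\#)=h'(a)$, while
\[
G^v_{u_v}(a,a')=h'(a)+h(a')+f_v(a)+f_v(a')=h'(a)+f_v(a).
\]
This proves the claim.

\emph{Step 2: $f_v=0$.} Given $a\in\lk(v)$, choose $a'\in\sigma$ with $G^v_{u_v}(a,a')=0$. Then \eqref{Equ_compare} and \eqref{Equ_adapted} give $f_v(a)\leq0$. By Lemma~\ref{Lem_tight}, for every $v$ and all opposite $a,a''$ in $\lk(v)$,
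\begin{equation}\label{Equ_positive}
G^v_u(a,a'')=G^v_{u_v}(a,a'')-f_v(a)-f_v(a'')\geq-f_v(a)\geq0 .
\end{equation}
Now fix $v$ and $a\in\lk(v)$, and choose $\xi\in\Sigma$ with $G_u(a,\xi)=0$. Apply Lemma~\ref{Lem_path} to $a,\xi,v$. By \eqref{Equ_positive}, all terms of the sum are non-negative and the first is at least $-f_v(a)$. Therefore $f_v(a)=0$.

Thus $u=u_v$ on every link. Every panel lies in some link, so $u$ is a valuation.

\emph{Step 3: opposite chambers.} Let $d$ be a chamber and $v$ one of its vertices. By induction there is a chamber of $\sigma$, opposite $d$ in $\lk(v)$, such that $G^v_u(a,a')=0$ for each vertex $a\neq v$ of $d$ and the corresponding opposite vertex $a'$. The vertices $a'^\#$ and $v^*$ form a chamber $c\in\Sigma$ opposite $d$. By \eqref{Equ_compare} and Lemma~\ref{Lem_tight}, $u$ vanishes on $\Sigma(c,d)$.

\emph{Uniqueness.} Let $b'$ vanish on $\Sigma$ and let $u+\delta b'$ be a valuation. Since $G_{u+\delta b'}\geq0$, equations \eqref{Equ_gauge} and \eqref{Equ_adapted} give $b'\geq0$. By Lemma~\ref{Lem_tight}, every vertex $a$ has an opposite $a'$ with
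\[
0=G_{u+\delta b'}(a,a')=G_u(a,a')+b'(a)+b'(a').
\]
All three terms are non-negative, so $b'(a)=0$.
\end{proof}

\section{The space of valuations}\label{Sec_space}

\begin{definition}
Let $u$ be a potential on $\Delta$. Let $X(u)$ be the set of all functions $x$ on the vertices for which $u_x=u+\delta x$ is a valuation. Write $G_x$ for $G_{u_x}$. For an apartment $\Sigma$ and a chamber $c$ put
\[
A_\Sigma=\{x\in X(u):u_x=0\text{ on }\Sigma\},\qquad\beta_c(x)=-x(c)\in\MS .
\]
\end{definition}

By Lemma~\ref{Lem_tight} the sets $A_\Sigma$ cover $X(u)$. By Proposition~\ref{Prop_key}, $x\mapsto-x|_\Sigma$ is a bijection from $A_\Sigma$ to the set of primitives on $\Sigma$, and
\begin{equation}\label{Equ_max}
x(a)=\max\{-G_u(a,\xi)-x(\xi):\xi\in\Sigma\text{ is opposite }a\}\qquad\text{for }x\in A_\Sigma .
\end{equation}
Hence $\beta_c:A_\Sigma\to\MS$ is bijective for $c\in\Sigma$, and $\beta_d=\phi_{c,d}\beta_c$ on $A_\Sigma$ for $c,d\in\Sigma$. The atlas of $X(u)$ consists of the inverses of these bijections, precomposed with the affine Weyl group. If we identify $A_\Sigma$ with $\MS$ by $\beta_c$, and $c$ with the fundamental chamber, then $x(\xi)-y(\xi)=\lb y-x,\xi\rb$ for all $x,y\in A_\Sigma$ and $\xi\in\Sigma$.

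\begin{thm}\label{Thm_val}
Let $\Delta$ be any spherical building of type $R$. For every potential $u$, the space $X(u)$ is a generalized affine building with $\Delta$ at infinity and with tree structure $[u]$. This gives a bijection from the equivalence classes of potentials to the generalized affine buildings with $\Delta$ at infinity, taken up to isomorphisms inducing the identity on $\Delta$.
\end{thm}

\subsection{From potentials to buildings}

Axiom (A1) holds by definition. We verify the others.

\begin{lemma}
The space $X(u)$ satisfies \textup{(A3)}.
\end{lemma}
\begin{proof}
For opposite chambers $c,e$ let $g_x(c,e)$ be the sum of $G_x(v,v')$ over the opposite pairs $v\in c$, $v'\in e$. By Lemma~\ref{Lem_tight}, $g_x(c,e)\geq0$, with equality if and only if $x\in A_{\Sigma(c,e)}$.

Let $x\in A_\Sigma$ and $y\in A_{\Sigma'}$. Put $|c|=\sum_{v\in c}(x(v)-y(v))$, so that $g_x(c,e)-g_y(c,e)=|c|+|e|$. Choose $c\in\Sigma'$ with $|c|$ maximal. By Proposition~\ref{Prop_key} there are $e\in\Sigma$ with $g_x(c,e)=0$ and $c'\in\Sigma'$ with $g_y(c',e)=0$. Then
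\[
0\leq g_x(c',e)=|c'|+|e|\leq|c|+|e|=-g_y(c,e)\leq0 .
\]
So both $x$ and $y$ lie in $A_{\Sigma(c,e)}$.
\end{proof}

\begin{lemma}\label{Lem_dist}
Let $x,y\in A_\Sigma$. The maximum $D_i(x,y)$ of $x(v)-y(v)$ over all vertices $v\in\Delta$ of type $i$ exists and equals $\lb(y-x)^+,\varpi_i\rb$. In particular the distance on $X(u)$ is well defined and satisfies the triangle inequality.
\end{lemma}
\begin{proof}
The maximum over the vertices of $\Sigma$ has the stated value. For arbitrary $v$ choose $\xi\in\Sigma$ with $G_x(v,\xi)=0$. Since $G_y(v,\xi)\geq0$, we get $x(v)-y(v)\leq y(\xi)-x(\xi)=\lb y-x,-\xi\rb$, and $-\xi$ has type $i$. The last assertion follows from \eqref{Equ_metric}.
\end{proof}

Fourier--Motzkin elimination applies to inequalities with coefficients in $F$ and constants in $\Lambda$. Hence a linear form which is bounded below on a non-empty polyhedron in $\MS$ attains its minimum there.

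\begin{lemma}\label{Lem_convex}
Let $P\subset\MS$ be non-empty and given by finitely many inequalities $\lb y,\ell\rb\geq k_\ell$ with $\ell\in V^\vee$. Suppose that $(x+w\Cf)\cap(y-w\Cf)\subset P$ for all $x,y\in P$ and $w\in\sW$. Then $P$ is a finite intersection of half-apartments.
\end{lemma}
\begin{proof}
We may assume that each inequality is an equality at some point of $P$. For $y\in P$, let $K_y\subset V$ be the cone on which all forms $\ell$ with $\lb y,\ell\rb=k_\ell$ are non-negative. Then $z\in K_y$ if and only if $y+z\otimes\lambda\in P$ for some $\lambda>0$.

Let $z\in K_y$ be interior to a face $Z$ of a Weyl chamber, and let $z'\in Z$. Then $z-tz'\in Z$ for small positive $t\in F$. The hypothesis gives $y+tz'\otimes\lambda\in P$, so $z'\in K_y$. Thus $K_y$ is a convex union of faces of Weyl chambers. It is therefore an intersection of half-spaces $\lb z,\alpha^\vee\rb\geq0$ with $\alpha\in R$.

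By Farkas' lemma over $F$, the two descriptions of $K_y$ define the same subset of $\MS$. So the inequalities which are equalities at $y$ define a finite intersection of half-apartments. Finitely many points $y$ account for all inequalities.
\end{proof}

\begin{lemma}
The space $X(u)$ satisfies \textup{(A2)}.
\end{lemma}
\begin{proof}
Let $P=A_\Sigma\cap A_{\Sigma'}\neq\emptyset$. A point $x\in A_\Sigma$ lies in $P$ if and only if
\[
G_x(a,a')=G_u(a,a')+x(a)+x(a')\leq0
\]
for all opposite $a,a'\in\Sigma'$. By \eqref{Equ_max} this is a finite system of linear inequalities on $A_\Sigma$.

Let $x,y\in P$ and let $z\in A_\Sigma$ lie in $(x+w\Cf)\cap(y-w\Cf)$. Then $D_i(x,z)+D_i(z,y)=D_i(x,y)$ for all $i$. By Lemma~\ref{Lem_dist} applied in $A_{\Sigma'}$, there is a chamber of $\Sigma'$ whose vertices $v_i$ satisfy $x(v_i)-y(v_i)=D_i(x,y)$. This forces $x(v_i)-z(v_i)=D_i(x,z)$. The vertex $v_i'$ opposite $v_i$ in $\Sigma'$ satisfies $z(v_i')-x(v_i')\leq D_{i^*}(z,x)=D_i(x,z)$. Hence $G_z(v_i,v_i')\leq G_x(v_i,v_i')=0$ for all $i$, and $z\in P$ by Lemma~\ref{Lem_tight}. By Lemma~\ref{Lem_convex}, $P$ is a finite intersection of half-apartments.

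It remains to compare the charts. For $a\in\Sigma'$ the function $x\mapsto x(a)$ is convex on $A_\Sigma$ by \eqref{Equ_max}, and $x(a)+x(a')$ is constant on $P$. So it is affine on $P$. Fix a chamber $d\in\Sigma'$. For $c\in\Sigma$ opposite $d$, the function $x\mapsto g_x(c,d)$ is then affine and non-negative on $P$. By Proposition~\ref{Prop_key}, at each point of $P$ one of these finitely many functions vanishes. One of them vanishes identically: otherwise choose for each a point where it is positive, and take the barycenter. For this $c$ we have $P\subset A_{\Sigma(c,d)}$, so $\beta_d=\phi_{c,d}\beta_c$ on $P$.
\end{proof}

Say that a Weyl chamber in $A_\Sigma$ \emph{points to} $c\in\Sigma$ if $\beta_c$ maps it to a translate of $\Cf$.

\begin{lemma}\label{Lem_infinity}
The space $X(u)$ satisfies \textup{(A4)}. Two Weyl chambers are parallel if and only if they point to the same chamber of $\Delta$.
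\end{lemma}
\begin{proof}
Let $c\in\Sigma\cap\Sigma'$, and let $a$ be the vertex of $\Sigma'$ opposite a vertex $\xi_0$ of $c$. Take $c$ as the fundamental chamber of $\Sigma$. For any other vertex $\xi\in\Sigma$ of the type of $\xi_0$, the difference $\xi_0-\xi$ is a non-zero, non-negative combination of simple co-roots. So if $x\in A_\Sigma$ and all $\lb\beta_c(x),\alpha_i^\vee\rb$ are large enough, the maximum in \eqref{Equ_max} is attained at $\xi_0$. This means $G_x(a,\xi_0)=0$. By Lemma~\ref{Lem_tight}, $A_\Sigma\cap A_{\Sigma'}$ contains a Weyl chamber which points to $c$ in both apartments.

Given Weyl chambers pointing to $c$ and $c'$, choose an apartment $\Sigma''$ containing $c$ and $c'$. Then $A_{\Sigma''}$ contains sub-Weyl chambers of both, pointing to $c$ and $c'$. These are parallel if and only if $c=c'$.
\end{proof}

\begin{lemma}
The space $X(u)$ satisfies \textup{(A6)}.
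\end{lemma}
\begin{proof}
By Lemma~\ref{Lem_infinity}, the three corresponding apartments of $\Delta$ intersect pairwise in roots. If they have a common chamber, the three affine apartments share a Weyl chamber. Otherwise they are of the form $\Sigma_{jk}=\mathfrak a_j\cup\mathfrak a_k$, for three roots $\mathfrak a_1,\mathfrak a_2,\mathfrak a_3$ with a common wall. Take an $i$-panel in this wall, and its chambers $c_k\in\mathfrak a_k$.

On $A_{\Sigma_{12}}$, the difference $u_x(c_1,c_3)-u_x(c_2,c_3)$ equals $\lb x(c_1),\alpha_i^\vee\rb$ plus a constant. Choose $x$ where it vanishes. As $u_x(c_1,c_2)=0$, Lemma~\ref{Lem_ultra} gives $u_x(c_1,c_3)=u_x(c_2,c_3)=0$. There is a minimal gallery from $c_3$ to its opposite in $\Sigma_{13}$ which passes to $c_1$ and then stays in $\mathfrak a_1$. By Lemma~\ref{Lem_tight}, $x\in A_{\Sigma_{13}}$. Likewise $x\in A_{\Sigma_{23}}$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_val}}

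\begin{proof}[Proof of Theorem~\ref{Thm_val}]
By the lemmas above and Theorem~\ref{Thm_BSS}, $X(u)$ is a generalized affine building. By Lemma~\ref{Lem_infinity} its building at infinity is $\Delta$, and the maps $\beta_c$ are those of (F2). The map $x\mapsto x-b$ is an isomorphism from $X(u)$ to $X(u+\delta b)$.

Conversely, let $X$ be a generalized affine building with $\partial X=\Delta$. Fix $o\in X$ and normalize the maps of (F2) by $\beta_c(o)=0$. Let $c,d$ be chambers of an $i$-panel $p$. On an apartment with $c$ and $d$ at infinity we have $\beta_d=\phi\circ\beta_c$, for an affine map $\phi$ with linear part $s_i$. Any two such apartments meet, so $\phi$ does not depend on the apartment.

Let $x\in A$ and $c\in\partial A$. We claim that
\begin{equation}\label{Equ_ux}
\phi(\beta_c(x))-\beta_d(x)=u_x(c,d)\,\alpha_i
\end{equation}
for some $u_x(c,d)\geq0$. If $d\in\partial A$, this holds with $u_x(c,d)=0$. Otherwise apply (F3), with $c\in\partial H_1$. The left side vanishes on $H_1$. On $H_2$ the maps $\beta_c$ and $\beta_d$ differ by a translation, by (A2), since both send the chamber of $p$ in $\partial H_2$ to the class of $s_i\Cf$. For $x\in H_2$ and $z\in M$, the left side is therefore $s_iy-y$ with $y=\beta_c(x)-\beta_c(z)$. This proves the claim, with
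\begin{equation}\label{Equ_sundial}
u_x(c,d)=\max\{0,\ \lb\beta_c(z)-\beta_c(x),\alpha_i^\vee\rb\}\qquad(x\in A,\ z\in M).
\end{equation}

Put $u=u_o$. Taking $x=o$ in \eqref{Equ_ux} gives $\phi=\phi_{c,d}$. This map is an involution, so $u$ is symmetric. Equation \eqref{Equ_ux} now shows that $\hat x(c)=-\beta_c(x)$ defines a function $\hat x$ on the vertices, and that $u_x=u+\delta\hat x$. If $x\in A$, then $u_x$ vanishes on $\partial A$. This gives (V2), and together with (F2) it gives (V3) for every $u_x$.

For the ultrametric inequality let $c,d,g\in p$ and $t=\min\{u_x(c,d),u_x(c,g)\}>0$. Move $x$ inside $A$ to the point $x'$ with $\beta_c(x')=\beta_c(x)+\frac t2\alpha_i$. By \eqref{Equ_sundial}, both points lie in the half-apartments $H_2$ belonging to $d$ and to $g$. So $\beta_d$ and $\beta_g$ also increase by $\frac t2\alpha_i$. By \eqref{Equ_delta}, $0\leq u_{x'}(d,g)=u_x(d,g)-t$. Hence every $u_x$ is a valuation.

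Thus $x\mapsto\hat x$ maps $X$ to $X(u)$. It commutes with the maps $\beta_c$, so it takes each apartment $A$ bijectively to $A_{\partial A}$ and respects the charts. It is surjective by (F1) and injective by (A3). So it is an isomorphism.

Next let $x\in A$ and $c,d\in\partial A$, and let $g$ be a third chamber of $p$, with wall $M\ni z$. By \eqref{Equ_sundial},
\[
u_x(d,g)-u_x(c,g)=\lb\beta_d(z)-\beta_d(x),\alpha_i^\vee\rb .
\]
Comparing with \eqref{Equ_omega} gives $\omega_p=[u_x]=[u]$.

Finally, the class of $u_o$ does not depend on $o$ and is an invariant of $X$. If $X=X(u)$ for a valuation $u$ and $o=0$, we recover $u$, because $\beta_d=\phi_{c,d}\beta_c$ on $A_\Sigma$. Every potential is equivalent to a valuation, so the two constructions are mutually inverse.
\end{proof}

\begin{remark}\label{Rem_germ}
The proof shows that $u_x(c,d)>0$ if and only if the Weyl chambers based at $x$ in the classes $c$ and $d$ have the same germ. Indeed, if $x\in H_2\setminus M$ they coincide within $H_2$, and if $u_x(c,d)=0$ they lie in a common apartment.
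\end{remark}

\section{Tree structures}\label{Sec_trees}

\subsection{Uniqueness}

\begin{lemma}\label{Lem_parallel}
Let $u$ satisfy \textup{(V2)}, and let $p,q$ be parallel panels of types $i,j$. There is a function $k:p\to\Lambda$ with
\[
\lb\phi_{c,c^\#}(y),\alpha_j^\vee\rb=\lb y,\alpha_i^\vee\rb+k(c),\qquad 2u(c^\#,d^\#)=2u(c,d)+k(c)+k(d).
\]
\end{lemma}
\begin{proof}
The chambers $c$ and $c^\#$ lie on the same side of the common wall. So the linear part of $\phi_{c,c^\#}$ takes $\alpha_i$ to $\alpha_j$, which gives the first formula. The second follows by pairing the identity $\phi_{d,d^\#}\phi_{c,d}=\phi_{c^\#,d^\#}\phi_{c,c^\#}$ with $\alpha_j^\vee$.
\end{proof}

\begin{prop}\label{Prop_unique}
On any spherical building, two potentials with the same cross ratios are equivalent.
\end{prop}
\begin{proof}
Let $u$ be their difference. It satisfies (V2), and $[u]=0$. We need points $b(c)\in\MS$ with $b(d)=\phi_{c,d}(b(c))$ for all adjacent $c,d$.

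On an $i$-panel $p$ with at least three chambers write $2u(c,d)=f(c)+f(d)$, and put $M(p,c)=\{y:\lb y,\alpha_i^\vee\rb=f(c)\}$. For distinct $c,d,g\in p$, the map $\phi_{c,d}$ takes $M(p,c)$ to $M(p,d)$, and $\phi_{g,c}\phi_{d,g}\phi_{c,d}$ is the reflection in $M(p,c)$. By Lemma~\ref{Lem_parallel}, $\phi_{c,c^\#}$ takes $M(p,c)$ to $M(q,c^\#)$ if $q$ is parallel to $p$.

For $c\in\Sigma$ let $\mathcal M(c,\Sigma)$ be the set of all hyperplanes $\phi_{d,c}(M(p,d))$ with $d\in\Sigma$. By the previous paragraph, all panels in one wall of $\Sigma$ contribute the same hyperplane, or none. So the set is finite and its members are pairwise non-parallel.

We claim that it does not depend on $\Sigma$. This is clear for two apartments which share a root containing $c$, since every wall of either one contains a panel of a chamber in that root. Now let $\Sigma\neq\Sigma'$ be arbitrary apartments containing $c$. Take adjacent chambers $d\in\Sigma\cap\Sigma'$ and $d'\in\Sigma'\setminus\Sigma$. The root of $\Sigma$ which contains $d$ and has their panel in its wall contains $\Sigma\cap\Sigma'$. It lies in an apartment with $d'$, and this apartment has a larger intersection with $\Sigma'$. The claim follows by induction.

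Write $\mathcal M(c)$ for this set. Then $\phi_{c,d}\mathcal M(c)=\mathcal M(d)$ for all adjacent $c,d$. Hence the reflections in the members of $\mathcal M(c)$ permute $\mathcal M(c)$. A translation in the group they generate lies in the span of the corresponding roots and preserves each member, so it is trivial. The group is therefore finite and fixes a point.

Fix a chamber $c_0$ and a point $y$ on all members of $\mathcal M(c_0)$, and put $b(c)=\phi_{c_0,c}(y)$. Then $b(c)$ lies on all members of $\mathcal M(c)$. Let $c,d$ be adjacent and let $g$ be the projection of $c_0$ to their panel. If $g\in\{c,d\}$, then $b(d)=\phi_{c,d}(b(c))$ by construction. Otherwise $b(d)=\phi_{g,d}\phi_{c,g}(b(c))$, and this equals $\phi_{c,d}(b(c))$ because $\phi_{g,c}\phi_{d,g}\phi_{c,d}$ fixes $b(c)$.
\end{proof}

\subsection{Existence}

\begin{thm}\label{Thm_trees}
Let $\Delta$ be thick and of rank at least two, and let $(\omega_p)$ be a tree structure on $\Delta$. The following are equivalent.
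\begin{itemize}
\item[(a)] $(\omega_p)$ is the tree structure of a generalized affine building with $\Delta$ at infinity.
\item[(b)] \textup{(T1)} and \textup{(T2)} hold in $\Delta$.
\item[(c)] \textup{(T1)} and \textup{(T2)} hold in every residue of rank two.
\end{itemize}
The building in \textup{(a)} is unique up to an isomorphism inducing the identity on $\Delta$.
\end{thm}

We first restate (T2). Assume (T1). For a chamber $c$ let $H(c)$ be the product, over $i\in I$, of the sets of horospheres about $c$ in $T_{p_i(c)}$. The group $\MS$ acts simply transitively on $H(c)$: the element $y$ moves the $i$-th horosphere towards $c$ by $\lb y,\alpha_i^\vee\rb$.

Let $c,e$ be opposite. The perspectivity identifies $T_{p_i(c)}$ with $T_{p_{i^*}(e)}$, and $c,e$ become distinct ends of this tree. Match the horospheres about $c$ and about $e$ which meet the line between these ends in the same point. Doing so for all $i$ defines an affine bijection
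\[
\sigma_{c,e}:H(c)\to H(e)
\]
with linear part $w_0$ and inverse $\sigma_{e,c}$.

Let $c,d$ be chambers of an $i$-panel $p$, let $e$ be opposite both, and put $g=\proj_pe$. The map $\theta_e=\sigma_{e,d}\sigma_{c,e}:H(c)\to H(d)$ commutes with translations. For $j\neq i$ its $j$-th component is induced by $\pi_e$, by Lemma~\ref{Lem_proj}. Its $i$-th component matches the horospheres through $\kappa(c,d,g)$. If we replace $e$ by $e'$, with $g'=\proj_pe'$, the $i$-th component therefore increases by $2\omega_p(c,d;g,g')$. Hence (T2) is equivalent to
\begin{equation}\label{Equ_T2}
\theta_{e'}=\theta_e+\omega_p(c,d;g,g')\,\alpha_i .
\end{equation}

\begin{lemma}\label{Lem_necessary}
The cross ratios of a potential on a thick building satisfy \textup{(T1)} and \textup{(T2)}.
\end{lemma}
\begin{proof}
Condition (T1) follows from Lemma~\ref{Lem_parallel}. By Lemma~\ref{Lem_horo}, the potential $u$ determines horofunctions $t_c$ on each $T_p$, and hence identifications $H(c)=\MS$. Let $p,q$ be opposite panels, with $p$ of type $i$. Under the perspectivity we have $t_{c^\#}=t_c+k(c)$, again by Lemma~\ref{Lem_parallel}. So for $e=d^\#$ with $d\neq c$, the $i$-th component of $\sigma_{c,e}$ is $t\mapsto2u(c,d)-t+k(d)$. This is also the corresponding component of $\phi_{d,d^\#}\phi_{c,d}=\phi_{c,e}$. Thus $\sigma_{c,e}=\phi_{c,e}$ for all opposite $c,e$.

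It follows that $\theta_e=\phi_{g,d}\phi_{c,g}$, which is the translation by $(u(d,g)-u(c,g))\alpha_i$. This gives \eqref{Equ_T2}.
\end{proof}

For the next two lemmas assume (b). By \eqref{Equ_T2}, $\theta_e$ depends only on $c,d,g$. We denote it by $\theta^g_{c,d}$. For three distinct chambers $c,d,g$ of $p$, each of $H(c),H(d),H(g)$ carries a reflection $r$ with linear part $s_i$. It fixes the elements whose $i$-th horosphere passes through $\kappa(c,d,g)$. The maps $\theta$ between these three spaces commute with $r$. Put
\[
\psi_{c,d}=r\circ\theta^g_{c,d}:H(c)\to H(d).
\]
Replacing $g$ by $g'$ adds $\omega_p(c,d;g,g')\alpha_i$ to $r$. So by \eqref{Equ_T2}, $\psi_{c,d}$ does not depend on $g$. It has linear part $s_i$ and inverse $\psi_{d,c}$. Its $i$-th component matches the horospheres which meet the line from $c$ to $d$ in the same point.

\begin{lemma}\label{Lem_hexagon}
Let $p$ be an $i$-panel and let $q$ be opposite $p$.
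\begin{enumerate}
\item For distinct $c,d,g\in p$, the maps $\psi_{d,g}\psi_{c,d}$ and $\psi_{c,g}$ agree modulo $\Lambda\alpha_i$.
\item For $g\in p$ and $c,d\in p\setminus\{g\}$, possibly equal, we have $\psi_{c,g}\sigma_{g^\#,c}=\sigma_{d^\#,g}\psi_{g^\#,d^\#}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c,d,g\in p$ be distinct. We show that the translation $y=\theta^d_{g,c}\theta^c_{d,g}\theta^g_{c,d}$ of $H(c)$ is trivial. Its $i$-th component is trivial, since it preserves the horosphere through $\kappa(c,d,g)$.

Suppose that $p$ has a fourth chamber $g'$. By \eqref{Equ_T2}, modulo $\Lambda\alpha_i$ we may replace all three superscripts by $g'$. The product then becomes the identity. So $y\in\Lambda\alpha_i$, whence $y=0$.

Suppose that $|p|=3$, and let $j\neq i$. The $j$-th component of $y$ is the shift of a product of three projectivities $\pi_e$. If $m_{ij}=2$, these are the projections between the $j$-panels of a generalized digon, and their product is the identity. Let $m_{ij}>2$. All $i$-panels have three chambers, so all shifts in their trees vanish. By (T2) with $i$ and $j$ interchanged, $\omega$ vanishes on all $j$-panels. Their trees thus have a single branch point, and again all shifts vanish. So $y=0$.

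Now $y$ is the product of the maps $\sigma$ around the hexagon $c,g^\#,d,c^\#,g,d^\#,c$. Hence these maps identify the six spaces $H(\cdot)$ consistently, and they identify their reflections $r$. Under this identification every $\sigma$ and $\theta$ is the identity, and every $\psi$ is $r$. Both assertions follow; for the second, choose three distinct chambers of $p$ which include $c,d,g$.
\end{proof}

\begin{lemma}\label{Lem_flat}
The product of the maps $\psi$ around any apartment of a rank two residue is the identity.
\end{lemma}
\begin{proof}
Let $\gamma$ be a minimal gallery from $c$ to an opposite chamber $e$. Let $K(\gamma)$ be the product of the maps $\psi$ along $\gamma$, followed by $\sigma_{e,c}$. It is a translation of $H(c)$, which we regard as an element of $\MS$. We claim that it depends only on the type of $\gamma$.

Let $\gamma=(c_0,\dots,c_N)$ have type $(i_1,\dots,i_N)$, and let $c_{N+1}$ be any chamber $i_1^*$-adjacent to $c_N$. Then $\gamma'=(c_1,\dots,c_{N+1})$ is again minimal, since $s_{i_1}w_0s_{i_1^*}=w_0$. The panels containing $c_0,c_1$ and $c_N,c_{N+1}$ are opposite, and $c_N=c_1^\#$. By the second part of Lemma~\ref{Lem_hexagon},
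\[
\psi_{c_0,c_1}\sigma_{c_N,c_0}=\sigma_{c_{N+1},c_1}\psi_{c_N,c_{N+1}} .
\]
So $K(\gamma')$ is the conjugate of $K(\gamma)$ by $\psi_{c_0,c_1}$, that is, $K(\gamma')=s_{i_1}K(\gamma)$. Repeating this $N$ times gives $K(\gamma'')=w_0K(\gamma)$ for every gallery $\gamma''$ of type $(i_1^*,\dots,i_N^*)$ which starts where $\gamma$ ends.

Consequently, for a fixed type, $K(\gamma)$ depends only on the last chamber of $\gamma$. Exchanging the two types shows that it also depends only on the first chamber. Any two opposite chambers are joined by a gallery of the given type, and any two chambers have a common opposite. The claim follows.

Now consider a closed gallery of type $(j,k,j,k,\dots)$ around an apartment of a rank two residue. The product of the maps $\psi$ along it is a translation $\eta$. Extend the two halves of this gallery, both issuing from its first chamber, by one and the same gallery, so that both become minimal galleries of length $N$. Then $\eta$ is the difference of the two values of $K$. By the claim, $\eta=\eta_{jk}$ depends only on $(j,k)$.

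Reversing the closed gallery gives $\eta_{kj}=-\eta_{jk}$. Starting it one chamber later gives $\eta_{kj}=s_j\eta_{jk}$. So $\eta_{jk}\in\Lambda\alpha_j$, and by symmetry $\eta_{jk}\in\Lambda\alpha_k$. Hence $\eta_{jk}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_trees}]
By Theorem~\ref{Thm_val}, (a) holds if and only if $\omega=[u]$ for a potential $u$. The uniqueness follows from Proposition~\ref{Prop_unique}. Potentials restrict to potentials on residues, so (a) implies (c) by Lemma~\ref{Lem_necessary}.

\emph{(c) implies (b).} We show by induction on their distance that the projection between parallel panels $p\neq q$ preserves $\omega$. Let $c\in p$, and let $\mathcal R$ be the rank two residue containing $p$ and the second chamber of a minimal gallery from $c$ to $c^\#$. We have $\proj_p=\proj_p\circ\proj_{\mathcal R}$. So $\proj_{\mathcal R}$ maps $q$ bijectively to a panel $p'$ parallel to $p$ and $q$. This panel is closer to $q$ than $p$ is. In particular it differs from $p$, so it is opposite $p$ in $\mathcal R$. Induction gives (T1).

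For (T2) let $\mathcal R$ be the $\{i,j\}$-residue of $c$ and $d$. The chamber $\bar e=\proj_{\mathcal R}e$ is opposite $c$ and $d$ in $\mathcal R$. By the same factorization of projections, $\pi_e$ equals the projectivity $\pi_{\bar e}$ formed in $\mathcal R$, and $\proj_pe=\proj_p\bar e$. So (T2) in $\Delta$ follows from (T2) in $\mathcal R$.

\emph{(b) implies (a).} Let $v$ be a vertex of type $j$. For a chamber $c$ containing $v$ put $B(v,c)=H(c)/\sum_{i\neq j}\Lambda\alpha_i$. The maps $\psi$ induce bijections between these sets for adjacent chambers containing $v$. Choose one such chamber $c_0$ and an element of $B(v,c_0)$, and transport it along minimal galleries. By Lemma~\ref{Lem_flat} this gives a well defined element of every $B(v,c)$. These elements correspond under $\psi_{c,d}$ for all adjacent $c,d$ containing $v$. This is clear if $c$ or $d$ is the projection of $c_0$ to their panel, and otherwise it follows from the first part of Lemma~\ref{Lem_hexagon}.

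Since $H(c)=\prod_jB(v_j(c),c)$, we obtain points $o_c\in H(c)$ with $\psi_{c,d}(o_c)\in o_d+\Lambda\alpha_i$ for $i$-adjacent $c,d$. Take them as origins. Then $\psi_{c,d}(y)=s_iy+u(c,d)\alpha_i$ for a symmetric function $u$, and (V2) holds by Lemma~\ref{Lem_flat}. The origins determine horofunctions $t_c$ on each $T_p$. The $i$-th component of $\psi_{c,d}$ shows that $t_c+t_d=2u(c,d)$ on the line from $c$ to $d$. By Lemma~\ref{Lem_horo}, $u$ satisfies (V1) and $[u]=\omega$.
\end{proof}

\begin{corollary}\label{Cor_plane}
If $m_{ij}\leq3$ for all $i,j$, then \textup{(T2)} can be omitted from Theorem~\ref{Thm_trees}. In particular, the generalized affine buildings with a given projective plane at infinity correspond bijectively to the projective valuations on one line which are invariant under its group of projectivities.
\end{corollary}
\begin{proof}
In a generalized digon $\pi_e$ does not depend on $e$, and $a_{ij}=0$. In a projective plane we may assume by duality that $c=(a,L)$ and $d=(a',L)$ are flags on a line $L$. The chambers $e,e'$ have lines $Y,Y'$ which miss $a$ and $a'$. The projectivity $\pi=\pi_{e'}^{-1}\pi_e$ acts on the pencil of $a$.

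Suppose that $Y\cap L\neq Y'\cap L$, and put $z=Y\cap Y'$. Then $\pi$ fixes the lines $L$ and $az$. Take a third line $l$ through $a$, and let $n$ be the line joining $a'$ to $l\cap Y$. Project from the pencil of $a$ to $n$, then to the pencil of $z$, then to $L$. This takes $(az,L,l,\pi l)$ to $(a,a',Y\cap L,Y'\cap L)$. By (T1) and \eqref{Equ_shift} we obtain (T2), as $a_{ij}=-1$.

Suppose that $Y\cap L=Y'\cap L$. Both sides of (T2) are additive in the pair $(e,e')$. So we can insert a line through a fourth point of $L$ and use the previous case. If $L$ has only three points, both sides vanish.
\end{proof}

\section{Extending embeddings}\label{Sec_extend}

\begin{notation}
Let $X$ and $X'$ be generalized affine buildings of type $R$ over the ordered $F$-vector spaces $\Lambda$ and $\Gamma$. Let $\Delta,\Delta'$ be their buildings at infinity and $\omega,\omega'$ their tree structures. An \emph{embedding} $\tau:\Delta\to\Delta'$ is an injective, type preserving simplicial map. It preserves Weyl distances, hence apartments and projections. The letter $\eps$ denotes an $F$-linear map $\Lambda\to\Gamma$ with $\eps(\lambda)\geq0$ for $\lambda\geq0$, and also the induced map of model spaces.
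\end{notation}

\begin{definition}
A map $\rho:X\to X'$ is a \emph{morphism over $\eps$ extending $\tau$} if for every chart $f$ of $X$ there is a chart $f'$ of $X'$ with $\rho\circ f=f'\circ\eps$ and $\partial f'=\tau\circ\partial f$. Here $\partial f$ is the induced map from the Coxeter complex to $\Delta$.
\end{definition}

Such a map satisfies $d(\rho x,\rho y)=\eps(d(x,y))$. It is surjective if $\tau$ and $\eps$ are.

\subsection{Ecological embeddings}

\begin{thm}\label{Thm_extend}
An embedding $\tau$ extends to a morphism over $\eps$ if and only if $\omega'_{\tau p}\circ\tau=\eps\circ\omega_p$ for all panels $p$. If $\Delta$ is thick, the extension is unique.
\end{thm}
\begin{proof}
Write $X=X(u)$ and $X'=X(u')$. Both $\tau^*u'$ and $\eps u$ are $\Gamma$-valued potentials on $\Delta$. Suppose that they have the same cross ratios. By Proposition~\ref{Prop_unique} we may change $u'$ within its class so that $\tau^*u'=\eps u$.

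For $x\in A_\Sigma$ let $\rho(x)$ be the point of $A_{\tau\Sigma}$ with $\rho(x)\circ\tau=\eps x$ on $\Sigma$. Since $\eps$ preserves maxima, \eqref{Equ_max} shows that this equation holds on all of $\Delta$. So if $x$ also lies in $A_{\Sigma'}$, then $\rho(x)\in A_{\tau\Sigma'}$, and $\Sigma'$ yields the same point. As $\beta_{\tau c}\circ\rho=\eps\circ\beta_c$, the map $\rho$ is a morphism extending $\tau$.

Conversely let $\rho$ be such a morphism. Then $\beta_{\tau c}\circ\rho-\eps\circ\beta_c$ is constant on each $A_\Sigma$ with $c\in\Sigma$. These apartments meet pairwise and cover $X$. So $b=\rho(x)\circ\tau-\eps x$ does not depend on $x$. Taking $x\in A_\Sigma$ gives $\tau^*u'+\delta b=\eps u$ on $\Sigma$, for every $\Sigma$. Hence the cross ratios agree.

The function $b$ determines $\rho$. If $\Delta$ is thick, then $\delta b$ determines $b$: by \eqref{Equ_delta}, its values on three chambers of $p_i(c)$ determine $\lb b(c),\alpha_i^\vee\rb$.
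\end{proof}

\begin{remark}
Uniqueness is stated in \cite[Theorem 6.17]{Hit09} without thickness. Some such assumption is needed for that part, as the translations of $X=\MS$ show.
\end{remark}

\subsection{One triple of chambers suffices}

\begin{notation}\label{Not_triple}
Let $\Delta$ be thick, irreducible and of rank at least two. Assume that $F$ is generated over $\Q$ by the algebraic numbers $a_{ij}a_{ji}=4\cos^2(\pi/m_{ij})$. For crystallographic $R$ this means $F=\Q$. In the other types it can be arranged as well, after rescaling one orbit of roots in type $I_2(m)$ with $m$ even. Let $\Lambda_0\subset\Lambda$ be the $F$-span of all values of $\omega$.
\end{notation}

\begin{thm}\label{Thm_triple}
With notation as in \ref{Not_triple}, let $c_\infty,c_0,c_1$ be distinct chambers of a panel $p$, and let $\tau:\Delta\to\Delta'$ be an embedding. Suppose that for all $d\in p\setminus\{c_\infty,c_0\}$
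\begin{equation}\label{Equ_ring}
\omega_p(c_\infty,c_0;c_1,d)\geq0\ \Longrightarrow\ \omega'_{\tau p}(\tau c_\infty,\tau c_0;\tau c_1,\tau d)\geq0 .
\end{equation}
Then there is a unique order preserving $F$-linear map $\eps:\Lambda_0\to\Gamma$ with $\omega'_{\tau q}\circ\tau=\eps\circ\omega_q$ for all panels $q$. If $\Lambda_0=\Lambda$, then \eqref{Equ_ring} is necessary and sufficient for $\tau$ to extend to a morphism, and the extension is unique.
\end{thm}

Both $\omega$ and $\tau^*\omega'$ are cross ratios of potentials on $\Delta$. By Lemma~\ref{Lem_necessary} they satisfy (T1) and (T2). We combine them into $\Omega=(\omega,\tau^*\omega')$, with values in $\Lambda\oplus\Gamma$. Any two panels of one type have a common opposite, so $\Omega$ takes the same values on them. Let $L_i$ be the group generated by the values of $\Omega$ on an $i$-panel.

For distinct chambers $c,c'$ of a $j$-panel $p$, consider the projectivities of $p$ fixing $c$ and $c'$. Each of them has a pair of shifts at $c$, one for each tree structure. These pairs form a subgroup $S(c,c')$ of $\Lambda\oplus\Gamma$. By \eqref{Equ_shift}, for any fixed third chamber $g\in p$,
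\begin{equation}\label{Equ_S}
\text{every element of }S(c,c')\text{ has the form }\Omega_p(c',c;g,d)\text{ with }d\in p\setminus\{c,c'\}.
\end{equation}

\begin{lemma}\label{Lem_shifts}
For $i\neq j$ we have $a_{ij}L_i\subset S(c,c')\subset L_j$.
\end{lemma}
\begin{proof}
The second inclusion follows from \eqref{Equ_S}. Put $q=p_i(c)$. By the symmetry and additivity of projective valuations, $L_i$ is generated by the values $\Omega_q(c,d;g,g')$ with first entry $c$. Fix such $d,g,g'$.

An apartment containing $c'$ and $g$ contains $c$. Let $e$ be opposite $c$ in it, so that $\proj_qe=g$ and $\proj_pe=c'$. Let $e'$ be the projection of $g'$ to the panel of $e$ opposite $q$. Then $e$ and $e'$ are $i^*$-adjacent, both are opposite $c$ and $d$, and $\proj_qe'=g'$. By Lemma~\ref{Lem_proj} they have the same projection to $p$, and the same projection to $p_j(d)$. Hence
\[
\pi_e(c')=\proj_{p_j(d)}e=\proj_{p_j(d)}e'=\pi_{e'}(c').
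\]
So $\pi_{e'}^{-1}\pi_e$ fixes $c$ and $c'$. By (T2) its pair of shifts is $-a_{ij}\Omega_q(c,d;g,g')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_triple}]
Let $i,j$ be neighbors in the Coxeter diagram, and let $c,c'$ be $j$-adjacent. Passing to rational spans in Lemma~\ref{Lem_shifts} gives
\[
a_{ij}a_{ji}\,\Q L_j\subset a_{ij}\,\Q L_i\subset\Q S(c,c')\subset\Q L_j .
\]
The number $a_{ij}a_{ji}$ is algebraic and non-zero. So $\Q L_j$ is a vector space over $\Q(a_{ij}a_{ji})$, and all three inclusions are equalities. As the diagram is connected, any two of the spaces $\Q L_i$ are multiples of each other by elements of $F^\times$. Each of them is therefore stable under all the products $a_{ij}a_{ji}$, hence under $F$. So they all coincide with the $F$-span $L$ of the values of $\Omega$. In particular $L=\Q S(c_0,c_\infty)$.

By \eqref{Equ_S} with $g=c_1$ and by \eqref{Equ_ring}, every $(\lambda,\gamma)\in S(c_0,c_\infty)$ with $\lambda\geq0$ has $\gamma\geq0$. Every element of $L$ has a positive multiple in $S(c_0,c_\infty)$, so the same holds in $L$. Applied to $\pm(0,\gamma)$, this shows that $L$ is the graph of a map $\eps:\Lambda_0\to\Gamma$. This map is $F$-linear and order preserving, and it is the only one with the required property. The last assertion follows from Theorem~\ref{Thm_extend}.
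\end{proof}

For $\Lambda=\Gamma=\R$ the assumption $\Lambda_0=\Lambda$ is not needed for the existence of an extension, since $\eps$ is then multiplication by a non-negative constant. Theorem~\ref{Thm_triple} also shows that a building is determined by the germs at a single point.

\begin{corollary}
With notation as in \ref{Not_triple}, let $\tau:\Delta\to\Delta'$ be an isomorphism, and let the values of the tree structures span $\Lambda$ and $\Gamma$. Let $x\in X$ and $x'\in X'$, and let $p$ be a panel whose chambers have at least three different germs at $x$. Suppose that two chambers of $p$ have the same germ at $x$ if and only if their images have the same germ at $x'$. Then $\tau$ extends to a bijective morphism over an order isomorphism $\Lambda\to\Gamma$.
\end{corollary}
\begin{proof}
Choose $c_\infty,c_0,c_1\in p$ with different germs at $x$. By Remark~\ref{Rem_germ},
\[
\omega_p(c_\infty,c_0;c_1,d)=u_x(c_0,d)-u_x(c_\infty,d),
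\]
and by Lemma~\ref{Lem_ultra} at most one of the two terms is positive. So this value is negative if and only if $d$ and $c_\infty$ have the same germ. The same holds in $X'$. Apply Theorem~\ref{Thm_triple} to $\tau$ and to $\tau^{-1}$.
\end{proof}

\subsection{Loose ends}

None of the three assumptions on $\Delta$ in Notation~\ref{Not_triple} can be dropped. Let $X$ be a tree $T$, or the product of $T$ with another tree, or $T\times\Lambda$ regarded as a building of type $A_2$. Every permutation of the ends of $T$ induces an automorphism of $\Delta$. If it fixes $c_0$ and moves only ends which leave $\kappa(c_\infty,c_0,c_1)$ in the direction of $c_0$, then \eqref{Equ_ring} holds. In general such a permutation does not preserve the tree.

Condition (T2) cannot be omitted from Theorem~\ref{Thm_trees}. In a generalized $m$-gon with $m$ even, opposite panels have the same type. Take the tree structure of the Bruhat--Tits building of $\mathrm{Sp}_4(\Q_p)$ and replace it by zero on the panels of one type. Then (T1) holds and (T2) fails. We do not know whether (T1) implies (T2) for $\Lambda=\R$ and odd $m\geq5$.

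\end{document}
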